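\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Ising partition functions at all temperatures and densities]{Fluctuations of the Ising partition function on Erd\H{o}s--R\'enyi random graphs at all temperatures and all densities}
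\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Ising model of Bovier and Gayrard on the directed Erd\H{o}s--R\'enyi graph with $N$ vertices and edge probability $p=p(N)$. For every temperature, including the critical one, and every external field, we determine exactly for which sequences $p(N)$ the log-partition function satisfies the Central Limit Theorem, and we identify its variance and its centering. If $Np\to\infty$, a single formula gives the variance, locally uniformly in temperature and field. For bounded $Np$ the key step is to show that the cavity recursion on a Poisson tree has at most one nontrivial nonnegative fixed point. This also removes the exceptional set of temperatures from a recent theorem of Coja-Oghlan, Kaaser, Rolvien, Zakharov and Zampetakis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\eps_{i,j}$, $1\le i,j\le N$, be independent Bernoulli variables with parameter $p=p(N)\in(0,1)$. They describe a directed Erd\H{o}s--R\'enyi graph in which loops are allowed. This note is about the partition function
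\begin{equation}\label{eq:Z}
Z_N\coloneqq\sum_{\sigma\in\{-1,+1\}^N}\exp\Bigg(\frac{\beta}{2Np}\sum_{i,j=1}^N\eps_{i,j}\sigma_i\sigma_j+h\sum_{i=1}^N\sigma_i\Bigg)
\end{equation}
of the Ising model on this graph, at inverse temperature $\beta>0$ and external field $h$. By symmetry we may take $h\ge0$. We denote the mean degree, the coupling and its hyperbolic tangent by
$$
d\coloneqq 2Np,\qquad \gamma\coloneqq\frac{\beta}{2Np},\qquad\theta\coloneqq\tanh\gamma .
$$
The symbols $\E$ and $\V$ stand for expectation and variance with respect to the graph.

Setting $p=1$ in \eqref{eq:Z} gives the partition function $Z_N^{\rm CW}(\beta,h)$ of the Curie--Weiss model. Let $q_N=q_N(\beta,h)$ be the second moment of $\bar\sigma\coloneqq\frac1N\sum_i\sigma_i$ in that model, and let $m_*=m_*(\beta,h)$ be the largest solution of $z=\tanh(\beta z+h)$. Thus $m_*=0$ if and only if $\beta\le1$ and $h=0$. It is classical \cite{Ellis} that $q_N\to m_*^2$ and that
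\begin{equation}\label{eq:q}
Nq_N(\beta,0)\to\frac1{1-\beta}\quad(\beta<1),\qquad
\sqrt N\,q_N(1,0)\to\varkappa\coloneqq\sqrt{12}\,\frac{\Gamma(3/4)}{\Gamma(1/4)}.
\end{equation}

The model \eqref{eq:Z} goes back to Bovier and Gayrard \cite{BG}, who showed that $\bar\sigma$ obeys the Curie--Weiss law of large numbers when $Np\to\infty$. In the same regime Kabluchko, L\"owe and Schubert \cite{KLS} proved Central Limit Theorems (CLTs) for $Z_N$ and $\log Z_N$ if $\beta<1$ and $h=0$. These high temperature results have been extended to inhomogeneous graphs in \cite{MBCB} and to dense graphs without loops in \cite{BM}. For $m_*>0$, a CLT for $\log Z_N$ was obtained in \cite{KLSlow}, provided that $p^3N\to\infty$ and $p$ stays away from $1$. It is suggested there that $Np\to\infty$ should be enough. Fluctuations of the magnetization, including the case $\beta=1$, are studied in \cite{KLScrit} and \cite{DebM}.

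For bounded mean degree, Dembo and Montanari \cite{DM} computed the limit of $\frac1N\log Z_N$. Coja-Oghlan, Kaaser, Rolvien, Zakharov and Zampetakis \cite{CO} found the fluctuations on the undirected graph with a prescribed number of edges. They treat $h>0$, and also $h=0$ except at the critical point and on an unspecified countable set of low temperatures. The critical point was then settled by Prodromidis and Sly \cite{PS}.

The purpose of this note is to treat all $\beta$, all $h$ and all sequences $p(N)$.

\begin{theorem}\label{thm:all}
Fix $\beta>0$ and $h\ge0$. Put $\alpha=2$ if $m_*>0$, and $\alpha=1$ if $m_*=0$. Then
$$
\frac{\log Z_N-\E\log Z_N}{\sqrt{\V\log Z_N}}\to\cN(0,1)
$$
in distribution if and only if $N^2p\to\infty$ and $N^\alpha(1-p)\to\infty$.
\end{theorem}

If $N^2p(1-p)$ is bounded, the graph is empty or complete with probability bounded away from $0$. The limit laws in the only other excluded range are given in Proposition~\ref{prop:corner}.

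We turn to the size of the fluctuations, starting with diverging degrees. Here $\beta$ and $h$ may depend on $N$, so that the critical window is included.

\begin{theorem}\label{thm:dense}
Let $Np\to\infty$, and let $(\beta,h)=(\beta_N,h_N)$ stay in a compact subset of $(0,\infty)\times[0,\infty)$. Then
\begin{equation}\label{eq:s}
\V\log Z_N\sim s_N^2\coloneqq\frac{\beta^2(1-p)}{4p}\left(\frac1N+\Big(q_N+\frac{\beta}{4Np}\Big)^2\right).
\end{equation}
If $N(1-p)\to\infty$, or if $N^2(1-p)\to\infty$ and $\liminf q_N>0$, then
$$
s_N^{-1}(\log Z_N-\E\log Z_N)\to\cN(0,1)
$$
in distribution. If in addition $s_N\to0$, then also $s_N^{-1}(Z_N/\E Z_N-1)\to\cN(0,1)$.
\end{theorem}

For fixed $\beta<1$ and $h=0$ we get $s_N^2\sim\frac{\beta^2(1-p)}{4Np}+\frac{\beta^4(1-p)}{64N^2p^3}$, which contains all the regimes of \cite{KLS}.\footnote{For $p\sqrt N\to c$ this gives $\sqrt Ns_N^2\to\frac{\beta^2}{4c}+\frac{\beta^4}{64c^3}$. The denominator $4c^2$ in Theorem 1.2 of the arXiv version of \cite{KLS} should read $4c$.} For $m_*>0$ we get the variance $\frac{\beta^2m_*^4(1-p)}{4p}$ of \cite{KLSlow}, now without the condition $p^3N\to\infty$. At the critical point $\beta=1$, $h=0$ we obtain
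$$
s_N^2\sim\frac{1-p}{4Np}\left(1+\Big(\varkappa+\frac1{4p\sqrt N}\Big)^2\right).
$$

For bounded degrees the role of the Curie--Weiss model is taken over by a recursion. Given $d,\gamma>0$ and $h\ge0$, put $f(x)\coloneqq\artanh(\theta\tanh x)$. For a probability measure $\mu$ on $[0,\infty]$ let $\Phi\mu$ be the law of
$$
h+\sum_{i=1}^Kf(X_i),
$$
where $K$ is Poisson with mean $d$, the $X_i$ have law $\mu$, and all variables are independent. The measures $\Phi^r\delta_\infty$ decrease stochastically to the largest fixed point $\mu^+$ of $\Phi$. This is the law of the \emph{root field}, that is, of $\artanh$ of the root magnetization, in the plus state on the Poisson Galton--Watson tree; see \cite{DM}. We write $m^+=m^+(d,\gamma,h)\coloneqq\int\tanh\dd\mu^+$.

\begin{theorem}\label{thm:tree}
For all $d,\gamma>0$ and $h\ge0$, every fixed point of $\Phi$ other than $\delta_0$ equals $\mu^+$. The map $(d,\gamma,h)\mapsto\mu^+$ is weakly continuous on $(0,\infty)^2\times[0,\infty)$.
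\end{theorem}

For $h>0$ uniqueness is due to \cite{DM}; the new case is $h=0$, $d\theta>1$. The exceptional set in \cite{CO} consists of the discontinuities in $\gamma$ of the energy of the plus state at $h=0$, and it is left open there whether this set is empty. The energy is the integral of a bounded, jointly continuous function against $\mu^+\otimes\mu^+$. Hence the set is empty, and the low temperature CLT of \cite{CO} holds at every supercritical $\gamma$. Likewise, the continuity hypothesis of Basak and Dembo \cite{BD} always holds for Poisson trees.

To describe the variance we use two correlated trees, as in \cite{CO}. For $s\in[0,1]$ consider a Galton--Watson tree in which each vertex has independent Poisson numbers of children with means $sd$, $(1-s)d$, $(1-s)d$, attached by edges of types $0$, $1$, $2$, respectively. Let $X$ be the root field when only the edges of types $0,1$ are kept, and $X^s$ the root field when only those of types $0,2$ are kept. With independent copies $(X_1,X_1^s)$, $(X_2,X_2^s)$ of this pair and $\ell(x,y)\coloneqq\log(\cosh\gamma+\sinh\gamma\tanh x\tanh y)$, put
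$$
\Sigma^2(d,\gamma,h)\coloneqq\frac d2\int_0^1\E\big[\ell(X_1,X_2)\,\ell(X_1^s,X_2^s)\big]\dd s\ \ge\ \frac d2(\log\cosh\gamma)^2>0 .
$$

\begin{theorem}\label{thm:sparse}
Fix $\beta>0$ and $h\ge0$. Suppose that $2Np\to d_\infty\in[0,\infty)$ and $N^2p\to\infty$. Then $\log Z_N$ satisfies the CLT of Theorem~\ref{thm:all}, and
$$
\V\log Z_N\sim\begin{cases}N\,\Sigma^2(d_\infty,\beta/d_\infty,h)&\text{if }d_\infty>0,\\ \beta^2/(4p)&\text{if }d_\infty=0.\end{cases}
$$
\end{theorem}

Finally, we compute $\E\log Z_N$ up to an error that is negligible in the CLT. Put $b\coloneqq2N\artanh(p\theta)$ and
\begin{align*}
B_N&\coloneqq\log Z_N^{\rm CW}(b,h)+\frac{\beta-b}2-\frac{\beta^2(1-p)}{8p}q_N^2+N(N-1)\Big(p\log\cosh\gamma-\log\cosh\frac b{2N}\Big),\\
\varphi(d,\gamma,h)&\coloneqq h+\frac{d\gamma}2+\int_h^\infty\big(1-m^+(d,\gamma,x)\big)\dd x .
\end{align*}
The function $\varphi$ is one way of writing the Bethe free energy of \cite{DM}.

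\begin{theorem}\label{thm:mean}
Fix $\beta>0$ and $h\ge0$.
\begin{itemize}
\item[(a)] If $Np\to\infty$ and $m_*=0$, or if $p^2N\to\infty$, then $\E\log Z_N=B_N+o(s_N)$.
\item[(b)] If $Np$ is bounded, or if $m_*>0$ and $p\log^2N\to0$, then
$$
\E\log Z_N=N\varphi\Big(2Np,\frac\beta{2Np},h\Big)+o(p^{-1/2}).
$$
\end{itemize}
\end{theorem}

In case (b) the standard deviation in the CLT is of order $p^{-1/2}$. Every subsequence of $p(N)$ has a further subsequence to which (a) or (b) applies. For parameters $(\beta,h)$ that depend on $N$ we do not claim an explicit centering.

Section~\ref{sec:prep} collects the tools. Theorems~\ref{thm:dense}, \ref{thm:tree} and \ref{thm:sparse} are proved in Sections~\ref{sec:dense}, \ref{sec:tree} and \ref{sec:sparse}, respectively, and Theorems~\ref{thm:all} and \ref{thm:mean} in Section~\ref{sec:final}.

\section{Technical Preparations}\label{sec:prep}

As in \cite{KLS} we write $|\sigma|\coloneqq\sum_i\sigma_i$ and $|\sigma\tau|\coloneqq\sum_i\sigma_i\tau_i$. Gibbs averages over one configuration $\sigma$, or over two independent ones $\sigma,\tau$, are denoted by $\la\cdot\ra$, and Gibbs covariances by $\la\cdot\,;\cdot\ra$. The positive constants $c,C$ may change from line to line.

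We use the following facts about a finite Ising model with nonnegative couplings and constant field $h\ge0$. Put $m_j\coloneqq\la\sigma_j\ra$. By Griffiths' inequalities, $m_j$ and $\la\sigma_j\sigma_k\ra$ are nonnegative, and they do not decrease if a coupling or $h$ is raised or if some spins are fixed to $+1$. By the FKG inequality the spins are \emph{associated}, i.e., nondecreasing functions of them are nonnegatively correlated. For both see \cite[Chapter 3]{FV}. The GHS inequality \cite{GHS} states that $\la\sigma_j;\sigma_k\sigma_l\ra\le m_k\la\sigma_j;\sigma_l\ra+m_l\la\sigma_j;\sigma_k\ra$. It makes $m_k$ concave in $h$, and hence for $h>0$
\begin{equation}\label{eq:GHS}
\sum_j\la\sigma_j;\sigma_k\ra=\partial_hm_k\le\frac{m_k}h,\qquad\partial_h\la\sigma_k\sigma_l\ra\le\frac{2m_km_l}h .
\end{equation}

Nondecreasing functions of independent variables are also associated, by Harris' inequality. The next lemma is essentially due to Newman \cite{Newman}.

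\begin{lemma}\label{lem:assoc}
Let $\xi=(\xi_1,\dots,\xi_n)$ be associated, with values in a bounded box.
\begin{itemize}
\item[(a)] If on this box $U$ and $V$ are Lipschitz in the $i$-th coordinate with constants $a_i$ and $b_i$, then $|\Cov(U(\xi),V(\xi))|\le\sum_{i,j}a_ib_j\Cov(\xi_i,\xi_j)$.
\item[(b)] If $\xi_i\ge0$, and the $\xi_i^*$ are independent with the same marginal laws, then for $g\in C^2[0,\infty)$
$$
\Big|\E g\Big(\sum_i\xi_i\Big)-\E g\Big(\sum_i\xi_i^*\Big)\Big|\le\|g''\|_\infty\sum_{i<j}\Cov(\xi_i,\xi_j).
$$
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $\sum a_i\xi_i\pm U$ and $\sum b_i\xi_i\pm V$ are nondecreasing, and add the resulting inequalities in pairs. In (b) with $n=2$ the difference equals
$$
\int_0^\infty\!\!\int_0^\infty g''(x+y)\Cov(1_{\xi_1>x},1_{\xi_2>y})\dd x\dd y .
$$
The covariance here is nonnegative and integrates to $\Cov(\xi_1,\xi_2)$. For general $n$, split off one variable at a time.
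\end{proof}

For a function $F$ of $\eps=(\eps_{i,j})$ and a pair $e=(k,l)$, let $D_eF$ be the value of $F$ at $\eps_e=1$ minus its value at $\eps_e=0$. Let $\eps^s$ arise from $\eps$ by keeping each entry with probability $s$ and resampling it otherwise. Then
\begin{align}
\Cov(F,G)&=p(1-p)\sum_e\int_0^1\E\big[D_eG(\eps)\,D_eF(\eps^s)\big]\dd s,\label{eq:covid}\\
\V F&\le p(1-p)\sum_e\E(D_eF)^2.\label{eq:poinc}
\end{align}
The well-known identity \eqref{eq:covid} is checked on the orthogonal basis $\prod_{e\in A}(\eps_e-p)$, and \eqref{eq:poinc} follows by the Cauchy--Schwarz inequality.

Let $E$ be the set of ordered pairs $e=(k,l)$ with $k\ne l$, and put $\sigma_e\coloneqq\sigma_k\sigma_l$. Let $c_e\in[0,1]$ be the value of $\la\sigma_e\ra$ when $\eps_e$ is set to $0$. Then $D_e\log Z_N=\gamma$ for a loop $e$, whereas
\begin{equation}\label{eq:De}
D_e\log Z_N=\log\cosh\gamma+\log(1+\theta c_e)\in[\log\cosh\gamma,\gamma],\qquad e\in E .
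\end{equation}
We write $L\coloneqq\sum_i\eps_{i,i}$ and $M\coloneqq\sum_{e\in E}\eps_e$, and $\overline L$, $\overline M$ for their centered versions.

The point of the last lemma of this section is its uniformity near the critical point. Put
$$
Y\coloneqq\sqrt N\,\bar\sigma^2,\qquad Q\coloneqq\frac{|\sigma\tau|^2}N .
$$

\begin{lemma}\label{lem:CW}
Consider the Curie--Weiss model with parameters $(b,h)$ in a bounded subset of $[0,\infty)^2$. There are $s_0,C>0$, depending only on this set, such that for large $N$
\begin{align}
\log\la\eee^{\lambda(Y-\la Y\ra)}\ra&\le C\lambda^2,&&\lambda\in\R,\label{eq:CW1}\\
\log\la\eee^{sQ}\ra&\le(s+Cs^2)\la Q\ra,&&0\le s\le s_0.\label{eq:CW2}
\end{align}
Moreover, $0\le\partial_bq_N(b,h)\le C$.
\end{lemma}

\begin{proof}
Let $I(x)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}$ be the rate function of a fair spin. On $[0,1]$ put $\psi(x)\coloneqq I(x)-\frac b2x^2-hx+\text{const}$, normalized so that $\min\psi=0$. The minimum is attained at $m=m_*(b,h)\le1-c$, and $\psi'(m)=0$. The function $z\mapsto\psi(\sqrt z)$ has second derivative at least $1/6$, so
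\begin{equation}\label{eq:psi}
\psi(x)\ge\tfrac1{12}(x^2-m^2)^2 .
\end{equation}
By Stirling's formula the probability that $\bar\sigma\in\{x,-x\}$ is, up to bounded factors, proportional to $w(x)\eee^{-N\psi(x)}$ with $w(x)=(1-x^2+1/N)^{-1/2}$. Distinguishing whether $x\le(1+m)/2$ or not, we see that $c\le w(x)\le C\eee^{N\psi(x)/4}$.

For $r\ge1$ consider the interval $J_r\coloneqq\{N\psi\le r\}$. If $x\in J_r$, then $y\coloneqq(m^2+(x^2-m^2)/r)^{1/2}$ lies in $J_1$ by convexity. It lies between $m$ and $x$, and $|x-m|\le2r|y-m|$. Hence $|J_r|\le2r|J_1|$. Also $|J_1|\ge cN^{-1/2}$, because $\psi''$ is bounded near $m$. So the number $n(r)$ of possible values of $\bar\sigma$ in $J_r$ satisfies $n(r)\le Cr\,n(1)$. With \eqref{eq:psi} this gives
$$
\Big\la\eee^{(Y-\sqrt Nm^2)^2/24}\Big\ra\le\frac C{n(1)}\sum_x\eee^{-N\psi(x)/4}\le C .
$$
Thus $Y-\la Y\ra$ is uniformly sub-Gaussian, which is \eqref{eq:CW1}. The last claim follows from $\partial_bq_N=\frac12\la Y;Y\ra$.

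For \eqref{eq:CW2} write $|\sigma\tau|=|\sigma||\tau|/N+\sqrt N\zeta$. We have $|\sigma\tau|=2\sum_{i:\sigma_i=1}\tau_i-|\tau|$, and given $|\sigma|$ and $|\tau|$ this sum is obtained by sampling without replacement. By Hoeffding's inequality \cite[Section 6]{Hoeffding}, $\zeta$ is conditionally centered and the conditional mean of $\eee^{\lambda\zeta}$ is at most $\eee^{2\lambda^2}$. With $y\coloneqq\la Y\ra$ and $Y'\coloneqq Y(\tau)$,
$$
Q-\la Q\ra=y(Y+Y'-2y)+(Y-y)(Y'-y)+(\zeta^2-\la\zeta^2\ra)\pm2\sqrt{YY'}\,\zeta ,
$$
where the sign is that of $|\sigma||\tau|$. For small $s$, each of the four terms has a moment generating function bounded by $\eee^{Cs^2(1+y^2)}$. For the first this is \eqref{eq:CW1}. The second and the third are centered and uniformly sub-exponential. For the fourth, conditioning gives the bound $\la\eee^{8s^2YY'}\ra\le\eee^{16s^2y^2}\la\eee^{8s^2(Y-y)^2}\ra^2$. Since $\la Q\ra=y^2+\la\zeta^2\ra$ and $\la Q\ra=\frac1N\sum_{i,j}\la\sigma_i\sigma_j\ra^2\ge1$, H\"older's inequality yields \eqref{eq:CW2}.
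\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

\subsection{Method of proof}
In view of \eqref{eq:poinc} and \eqref{eq:De}, $\log Z_N$ is close to a linear function of $L$ and $M$ as soon as $c_e$ is close to a constant. Following \cite{KLScrit,KLS} we write
\begin{equation}\label{eq:tilde}
Z_N=\eee^{\gamma L}(\cosh\gamma)^M\tilde Z_N,\qquad\tilde Z_N\coloneqq\sum_\sigma\eee^{h|\sigma|}\prod_{e\in E}(1+\theta\eps_e\sigma_e).
\end{equation}
In general $\tilde Z_N$ is far from its mean. We therefore interpolate between the two and bound the difference of their logarithms in terms of $Q$. In turn, $Q$ is bounded in terms of this difference. This device is the quadratic replica coupling of Guerra and Toninelli \cite{GT}.

Throughout the section $(\beta,h)$ lies in a compact subset of $(0,\infty)\times[0,\infty)$ and $\gamma\le\gamma_0$. The small number $\gamma_0$ and all constants depend only on this set. Note that $1/N\le C\gamma$. We abbreviate $q=q_N(\beta,h)$.

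\begin{proposition}\label{prop:dense}
For $e\in E$,
\begin{align}
\E(c_e-q)^2&\le C\sqrt\gamma\,\Big(q^2+\gamma^2+\frac1N\Big),\label{eq:conc}\\
\log\E\tilde Z_N-\E\log\tilde Z_N&=\frac{\beta^2(1-p)}{8p}\Big(q^2+\cO\Big(\sqrt\gamma\,\Big(q^2+\frac1N\Big)+\gamma^2q\Big)\Big).\label{eq:gap}
\end{align}
\end{proposition}

\subsection{Expectations and covariances}
For $t\in[0,1]$ put
$$
x_e\coloneqq\theta\big(p+t(\eps_e-p)\big)\in[0,\theta],\qquad w_t(\sigma)\coloneqq\eee^{h|\sigma|}\prod_{e\in E}(1+x_e\sigma_e),\qquad\tilde Z(t)\coloneqq\sum_\sigma w_t(\sigma).
$$
These weights define a ferromagnetic Gibbs average $\la\cdot\ra_t$. We have $\tilde Z(1)=\tilde Z_N$ and $\tilde Z(0)=\E\tilde Z_N$. Moreover, $\la\cdot\ra_0$ is the Curie--Weiss average with parameters $b=2N\artanh(p\theta)$ and $h$. Since $p\theta\le\artanh(p\theta)\le p\gamma$, we have $0\le\beta-b\le C\gamma^2$. By Lemma~\ref{lem:CW}, the number $u\coloneqq\la\sigma_1\sigma_2\ra_0$ therefore satisfies
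\begin{equation}\label{eq:uq}
0\le q-u\le C(\gamma^2+1/N).
\end{equation}
Let $c_e(t)$ be the value of $\la\sigma_e\ra_t$ when $x_e$ is replaced by $0$. Then
\begin{equation}\label{eq:cav}
c_e(t)\le\la\sigma_e\ra_t=\frac{c_e(t)+x_e}{1+x_ec_e(t)}\le c_e(t)+x_e .
\end{equation}
Finally let $v\coloneqq p(1-p)\theta^2\le\frac{\beta\gamma}{2N}$ and $\Delta(t)\coloneqq\log\tilde Z(0)-\E\log\tilde Z(t)$.

\begin{lemma}\label{lem:Delta}
We have $\Delta'(t)=(1+\cO(\gamma))\,tvN(N-1)\,\E c_e(t)^2$.
\end{lemma}

\begin{proof}
The derivative of $\log\tilde Z(t)$ is $\sum_{e\in E}\theta(\eps_e-p)c_e(t)/(1+x_ec_e(t))$, and $c_e(t)$ does not depend on $\eps_e$. Let $x^\pm$ be the two values of $x_e$, so that $x^+-x^-=t\theta$. Averaging over $\eps_e$ turns the summand into
$$
-\frac{tv\,c_e(t)^2}{(1+x^+c_e(t))(1+x^-c_e(t))},
$$
and the denominator is $1+\cO(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:replica}
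For every deterministic function $G(\sigma,\tau)$,
$$
\E\la G\ra_t\le\log\la\eee^{G+\beta\gamma Q}\ra_0+2\Delta(t).
$$
\end{lemma}

\begin{proof}
Put $\bar x\coloneqq p\theta\le\frac\beta{2N}$. Since $\sigma_e/(1+\bar x\sigma_e)=(\sigma_e-\bar x)/(1-\bar x^2)$,
$$
\frac{\E[w_t(\sigma)w_t(\tau)]}{w_0(\sigma)w_0(\tau)}=\prod_{e\in E}\Big(1+t^2v\frac{(\sigma_e-\bar x)(\tau_e-\bar x)}{(1-\bar x^2)^2}\Big).
$$
For large $N$ we have $\sum_{e\in E}(\sigma_e-\bar x)(\tau_e-\bar x)\le|\sigma\tau|^2-N+2N\bar x+N^2\bar x^2\le|\sigma\tau|^2$. Hence the product is at most $\eee^{2v|\sigma\tau|^2}\le\eee^{\beta\gamma Q}$. Two applications of Jensen's inequality give
$$
\E\la G\ra_t\le\E\log\la\eee^G\ra_t\le\log\sum_{\sigma,\tau}\eee^{G}\,\E[w_t(\sigma)w_t(\tau)]-2\,\E\log\tilde Z(t),
$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By symmetry,
$$
\E\la Q\ra_t=1+(N-1)\E\la\sigma_e\ra_t^2,\qquad\sqrt N\,\E\la Y\ra_t=1+(N-1)\E\la\sigma_e\ra_t .
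$$
Put $A\coloneqq\la Q\ra_0$, $A^*\coloneqq\sup_t\E\la Q\ra_t$ and $\rho^2\coloneqq u^2+1/N$, so that $A\le N\rho^2$. Lemma~\ref{lem:Delta} and \eqref{eq:cav} give $\Delta(t)\le C\gamma A^*$.

We first apply Lemma~\ref{lem:replica} to $G=\sqrt\gamma\,Q$. With \eqref{eq:CW2} we get
$$
\sqrt\gamma\,A^*\le(\sqrt\gamma+C\gamma)A+C\gamma A^*.
$$
For small $\gamma_0$ this implies $A^*\le(1+C\sqrt\gamma)A$. Consequently $\Delta(t)\le C\gamma A$ and
\begin{equation}\label{eq:up}
\E c_e(t)^2\le\E\la\sigma_e\ra_t^2\le u^2+C\sqrt\gamma\,\rho^2 .
\end{equation}
Next we take $G=\lambda(\la Y\ra_0-Y)$ with $\lambda=\sqrt{\gamma A}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:CW} give $\E\la G\ra_t\le C\lambda^2+C\gamma A$, that is, $\la Y\ra_0-\E\la Y\ra_t\le C\sqrt{\gamma A}$. Since $\E x_e\le C/N\le C\sqrt\gamma\,\rho$, it follows from \eqref{eq:cav} that
\begin{equation}\label{eq:low}
\E c_e(t)\ge u-C\sqrt\gamma\,\rho .
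\end{equation}
Now $0\le\E(c_e(t)-u)^2=(\E c_e(t)^2-u^2)+2u(u-\E c_e(t))$. So \eqref{eq:up} and \eqref{eq:low} yield
$$
\E(c_e(t)-u)^2\le C\sqrt\gamma\,\rho^2,\qquad|\E c_e(t)^2-u^2|\le C\sqrt\gamma\,\rho^2 .
$$
The first bound at $t=1$, together with \eqref{eq:uq}, gives \eqref{eq:conc}. To get \eqref{eq:gap}, insert the second bound into Lemma~\ref{lem:Delta} and integrate. Here we use $\frac12vN(N-1)=\frac{\beta^2(1-p)}{8p}(1+\cO(\gamma))$ and $0\le q^2-u^2\le Cq(\gamma^2+1/N)$.
\end{proof}

\subsection{Estimate for the variance}
Define $R_N$ by
\begin{equation}\label{eq:lin}
\log Z_N-\E\log Z_N=\gamma\,\overline L+\gamma\Big(q+\frac\gamma2\Big)\overline M+R_N .
\end{equation}

\begin{lemma}\label{lem:R}
We have $\E R_N^2\le C\sqrt\gamma\,s_N^2$ and $0\le\log\E Z_N-\E\log Z_N\le Cs_N^2$.
\end{lemma}

\begin{proof}
Note that $s_N^2=\gamma^2p(1-p)(N+N^2(q+\gamma/2)^2)$. For loops $D_eR_N=0$, and for $e\in E$ formula \eqref{eq:De} gives $|D_eR_N|\le\gamma|c_e-q|+C\gamma^2(q+\gamma)$. The first claim now follows from \eqref{eq:poinc} and \eqref{eq:conc}.

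The lower bound in the second claim is Jensen's inequality. For the upper bound, tilting by $(\cosh\gamma)^M$ in \eqref{eq:tilde} gives
$$
\E Z_N=\E\eee^{\gamma L}\cdot\E(\cosh\gamma)^M\cdot z(p'),\qquad z(r)\coloneqq\sum_\sigma\eee^{h|\sigma|}\prod_{e\in E}(1+r\theta\sigma_e),
$$
where $p'=p\cosh\gamma/(1-p+p\cosh\gamma)\le p+p(1-p)\gamma^2$. For $r\in[p,p']$ the weights in $z(r)$ form a Curie--Weiss model with inverse temperature at most $\beta(1+\gamma^2)$. Hence $(\log z)'(r)\le N^2\gamma(q+C\gamma^2)$ by Lemma~\ref{lem:CW}, and $\log z(p')-\log z(p)\le Cs_N^2$. By \eqref{eq:gap}, $\log z(p)-\E\log\tilde Z_N\le Cs_N^2$. Finally, $\log\E\eee^{x(\eps_e-p)}\le p(1-p)x^2$ for $|x|\le1$, so that $\log\E\eee^{\gamma\overline L}+\log\E(\cosh\gamma)^{\overline M}\le Cs_N^2$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:dense}}
The variables $L$ and $M$ are independent and binomial. The linear part of \eqref{eq:lin} has variance $(1+o(1))s_N^2$, and $R_N/s_N\to0$ in $L^2$. This proves \eqref{eq:s}.

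If $N(1-p)\to\infty$, then both $L$ and $M$ are asymptotically normal. If $N^2(1-p)\to\infty$ and $\liminf q_N>0$, then $M$ is asymptotically normal and $\V(\gamma L)=o(s_N^2)$. In both cases the CLT follows. If moreover $s_N\to0$, then $s_N^{-1}\log(Z_N/\E Z_N)\to\cN(0,1)$ by Lemma~\ref{lem:R}, and it remains to use $\eee^x-1\sim x$ as $x\to0$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:tree}}\label{sec:tree}

\subsection{Method of proof}
We follow Krasnosel'skii's uniqueness argument for monotone concave operators \cite{Kr}: find the largest $\lambda$ for which one fixed point dominates $\lambda$ times the other, and improve $\lambda$ by strict concavity. A comparison argument in a similar spirit was used by Yu and Polyanskiy \cite{YP} for the different recursion that arises in broadcasting on trees. Here multiplication by $\lambda$ will mean thinning, and domination will be tested on the cone
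$$
\cK\coloneqq\{g\in C^2[0,\infty):\ g(0)=0,\ 0\le-g''\le2g'\}.
$$
For later use we treat approximate fixed points as well. Write $\mu(g)\coloneqq\int g\dd\mu$ and $\fm(\mu)\coloneqq\mu(\tanh)$. Call a probability measure $\mu$ on $[0,\infty)$ with finite mean \emph{$\delta$-fixed} if
$$
|\mu(g)-\Phi\mu(g)|\le\delta\,g'(0)\qquad\text{for all }g\in\cK .
$$
In this section constants depend only on an upper bound for $\gamma$ and on a compact subset of $(0,\infty)$ containing $\beta=d\gamma$. They do not depend on $h\ge0$.

\begin{proposition}\label{prop:stab}
If $\mu$ and $\nu$ are $\delta$-fixed, then $|\fm(\mu)-\fm(\nu)|\,\fm(\mu)\,\fm(\nu)\le C\delta$.
\end{proposition}

\subsection{Stability of fixed points}
The cone $\cK$ contains $\tanh$, and with $g$ it contains $g(w+\cdot)-g(w)$ for each $w\ge0$. Every $g\in\cK$ satisfies $g'(0)\eee^{-2x}\le g'(x)\le g'(0)$. We also note that $\theta\tanh x\le f(x)\le\gamma\tanh x$.

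\begin{lemma}\label{lem:cone}
Let $g\in\cK$ and $G=g\circ f$. Then $G\in\cK$. If $G'(0)=1$, then
$$
\tfrac12\tanh x\le G(x)\le C\tanh x,\qquad-G''(x)\ge c\,\eee^{-2x}\tanh x .
$$
\end{lemma}

\begin{proof}
Put $t_\pm\coloneqq\tanh(x\pm\gamma)$. From $f(x)=\frac12\log\frac{\cosh(x+\gamma)}{\cosh(x-\gamma)}$ we get $2f'=t_+-t_-$ and $f''=-(t_++t_-)f'$. Hence
$$
(t_++t_-)G'\le-G''\le(2f'+t_++t_-)G'=2t_+G'\le2G' .
$$
Since $t_++t_-\ge2(1-\theta^2)\tanh x$, this gives $G\in\cK$ and the bound on $G''$. Finally, $\frac12\tanh x\le\frac12(1-\eee^{-2x})\le G(x)\le f(x)/\theta$.
\end{proof}

Fix $\nu$. For $s\in[0,1]$ let $W_s$ have law $\Phi(s\nu+(1-s)\delta_0)$. Thus $W_s-h$ is a compound Poisson variable with rate $sd$ and jumps $f(X)$, $X\sim\nu$.

\begin{lemma}\label{lem:concave}
For $g\in\cK$ and $\lambda\in[0,1]$ we have $\E g(W_\lambda)\ge\lambda\E g(W_1)$. If $G=g\circ f$ and $G'(0)=1$, then
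$$
\E G(W_\lambda)\ge\lambda\,\E G(W_1)+c\,\lambda(1-\lambda)\,\fm(\nu)^3 .
$$
\end{lemma}

\begin{proof}
Let $J,J'\in[0,\gamma]$ be two further independent jumps. Differentiating twice in the Poisson rate gives
\begin{equation}\label{eq:second}
\frac{{\rm d}^2}{{\rm d}s^2}\E g(W_s)=d^2\,\E\int_0^J\!\!\int_0^{J'}g''(W_s+x+y)\dd x\dd y\le0 .
\end{equation}
So $\E g(W_\lambda)\ge\lambda\E g(W_1)+(1-\lambda)g(h)$. This proves the first claim. Applied to $G$, it also proves the second one for $h\ge1$.

Let $h\le1$ and $\chi(s)\coloneqq\E G(W_s)$. Since $d\,\E J\ge c\,\fm(\nu)$, Lemma~\ref{lem:cone} and \eqref{eq:second} give
$$
-\chi''(s)\ge c\,\fm(\nu)^2\,\E[\eee^{-2W_s}\tanh W_s]\ge\tfrac c2\,\fm(\nu)^2\big(\E\eee^{-2W_s}-\E\eee^{-4W_s}\big).
$$
By Jensen's inequality $\E\eee^{-2W_s}\ge\eee^{-2-2\beta}$. The formula for the Laplace transform of a compound Poisson variable shows that
$$
\frac{\E\eee^{-4W_s}}{\E\eee^{-2W_s}}\le\exp\big(-sd\,\E[\eee^{-2J}-\eee^{-4J}]\big)\le\eee^{-cs\,\fm(\nu)} .
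$$
Therefore $-\chi''(s)\ge6c\,s\,\fm(\nu)^3$ for some $c>0$, which means that $\chi(s)+c\,\fm(\nu)^3s^3$ is concave. As $\chi(0)\ge0$, we obtain $\chi(\lambda)\ge\lambda\chi(1)+c\,\fm(\nu)^3(\lambda-\lambda^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
We may assume $0<\fm(\mu)\le\fm(\nu)$. Let $\mathcal G$ be the set of all $G=g\circ f$ with $g\in\cK$ and $G'(0)=1$, and put
$$
\lambda\coloneqq\min\Big(1,\ \inf_{G\in\mathcal G}\frac{\mu(G)}{\nu(G)}\Big).
$$
By Lemma~\ref{lem:cone}, $\lambda\ge c\,\fm(\mu)/\fm(\nu)$. In the sum defining $\Phi\mu$, replace the variables of law $\mu$ one at a time by variables of law $\lambda\nu+(1-\lambda)\delta_0$. Since $\cK$ is invariant under shifts, no step increases the mean of a function $g\in\cK$ of the sum. Hence
\begin{equation}\label{eq:mono}
\Phi\mu(g)\ge\E g(W_\lambda),\qquad g\in\cK .
\end{equation}
With Lemma~\ref{lem:concave} it follows that
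$$
\mu(G)-\lambda\nu(G)\ge c\,\lambda(1-\lambda)\fm(\nu)^3-2\delta,\qquad G\in\mathcal G .
$$
If $\lambda<1$, the infimum of the left-hand side is $0$, because $\nu(G)\le C$. So in all cases $(1-\lambda)\fm(\mu)\fm(\nu)^2\le C\delta$. On the other hand, \eqref{eq:mono} and Lemma~\ref{lem:concave} with $g=\tanh$ give $\fm(\nu)-\fm(\mu)\le(1-\lambda)\fm(\nu)+2\delta$. The last two bounds imply the assertion.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:tree}}
A fixed point $\mu\ne\delta_0$ has mean at most $h+\beta$ and is stochastically dominated by $\mu^+$. Proposition~\ref{prop:stab} with $\delta=0$ gives $\fm(\mu)=\fm(\mu^+)$, so $\mu=\mu^+$.

Now let $(d_n,\gamma_n,h_n)\to(d,\gamma,h)$. The corresponding measures $\mu_n^+$ are tight, and each weak limit point $\mu$ is a fixed point for $(d,\gamma,h)$. It remains to show that $\mu=\delta_0$ forces $\mu^+=\delta_0$. If $\mu=\delta_0$, then $h=0$. By Lyons' theorem \cite{Lyons} (see also \cite[Section 1.2]{CO}), $\mu^+\ne\delta_0$ whenever $d\theta>1$. If we had $d\theta>1$, then for large $n$ the measure $\mu_n^+$ would dominate the nontrivial measure $\mu^+$ belonging to slightly smaller $d$ and $\gamma$, contradicting $\mu=\delta_0$. So $d\theta\le1$. Then $\mu^+=\delta_0$, since $X\sim\mu^+$ satisfies $\E X=d\,\E f(X)$, while $f(x)<\theta x$ for $x>0$. \hfill$\Box$

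\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

\subsection{Method of proof}
For bounded degrees $c_e$ is in general not close to a constant. We show instead that it is close to a function of a bounded neighbourhood of $e$. For $h>0$ this is known from \cite{DM}; we derive it from a quantitative estimate that is also needed for Theorem~\ref{thm:mean}. The passage to $h=0$ uses monotonicity, as in \cite{MMS,BD}, and works at every temperature thanks to Theorem~\ref{thm:tree}. The CLT then comes from \eqref{eq:covid} by a form of Stein's method; compare \cite{Chatterjee}.

\subsection{The expected magnetization}
In this subsection $h>0$ is arbitrary, $d$ need not be bounded, and constants are as in Section~\ref{sec:tree}. Put $a=a(h)\coloneqq\E m_1$, $\hat h\coloneqq\tanh h$ and $X_j\coloneqq\artanh m_j$. Note that $a\ge\hat h$ and $m^+\ge\hat h$.

\begin{lemma}\label{lem:cavity}
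If $Nh^2\ge4\beta\gamma$, then the law of $X_1$ is $\delta$-fixed with $\delta=C\big(\frac a{N\hat h}+\frac{\gamma a^2}{N\hat h^2}\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:GHS}, adding an edge $(k,l)$ to any graph increases $\sum_jm_j$ by
\begin{equation}\label{eq:add}
\partial_h\log(1+\theta\la\sigma_k\sigma_l\ra)\le\frac{2\gamma}h\,m_km_l,
\end{equation}
where all quantities are evaluated before the addition. Let primes refer to the model with vertex $N$ deleted, and put $S\coloneqq\frac1N\sum_{j<N}m_j'$. Then $\E S\le a$. From \eqref{eq:poinc}, \eqref{eq:add} and $0\le m_j'\le1$ we get
$$
\V S\le\frac{4p\gamma^2}{h^2}\,\E S^2\le\frac{2\beta\gamma}{Nh^2}(\V S+a^2),\qquad\text{hence}\qquad\V S\le\frac{4\beta\gamma a^2}{Nh^2}.
$$

Let $e_1,\dots,e_n$, $n=2(N-1)$, be the pairs in $E$ that contain $N$, and let $j_i$ be the other endpoint of $e_i$. Put $y_i\coloneqq\gamma\eps_{e_i}$, $y\coloneqq\sum_iy_i$ and $\xi_i\coloneqq\eps_{e_i}f(X'_{j_i})$. Fix $g\in\cK$ with $g'(0)=1$, so that $|g'|\le1$ and $|g''|\le2$. We pass from $\E g(X_N)=\E g(X_1)$ to its image under $\Phi$ in four steps.

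\emph{Step 1: thermal correlations.} We have
$$
X_N=h+\frac12\log\frac{\la\prod_i\eee^{y_i\sigma_{j_i}}\ra'}{\la\prod_i\eee^{-y_i\sigma_{j_i}}\ra'} .
$$
If both averages factorized, the right-hand side would equal $h+\sum_i\xi_i$. Split off one factor at a time by Lemma~\ref{lem:assoc}(a). All the averages involved are at least $\eee^{-y}$, so
$$
\Big|X_N-h-\sum_i\xi_i\Big|\le\eee^{2y}\sum_{k<i}y_ky_i\la\sigma_{j_k};\sigma_{j_i}\ra' .
$$
The $y_i$ are independent of the primed model, and $\E[\eee^{2y}y_ky_i]\le C/N^2$. By \eqref{eq:GHS} the right-hand side has mean at most $Ca/(Nh)$.

\emph{Step 2: correlations due to the graph.} The $\xi_i$ and the $m_j'$ are nondecreasing in $\eps$, hence associated. Moreover, $f(X_j')$ is a $C\gamma$-Lipschitz function of $m_j'$. By Lemma~\ref{lem:assoc}(a),
$$
\sum_{k<i}\Cov(\xi_k,\xi_i)\le Cp^2\gamma^2\sum_{k<i}\Cov(m'_{j_k},m'_{j_i})\le C\,\V S .
$$
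By Lemma~\ref{lem:assoc}(b), making the $\xi_i$ independent changes $\E g(h+\sum_i\xi_i)$ by at most $C\,\V S$.

\emph{Step 3: Poisson approximation.} Replace the independent variables, one at a time, by sums of a Poisson($p$) number of independent copies of $f(X_1')$. As a function of the Poisson rate, the new mean has the old one as its first order Taylor polynomial at $0$. As in \eqref{eq:second}, its second derivative is at most $2(\gamma a)^2$ in absolute value. The total error is thus at most $np^2\gamma^2a^2\le Ca/N$. Raising the total rate from $np$ to $d$ costs at most $2p\gamma a\le Ca/N$.

\emph{Step 4: restoring vertex $N$.} Replacing $X_1'$ by $X_1$ in the Poisson sum costs at most $d\,\E[f(X_1)-f(X_1')]\le C\,\E(m_1-m_1')$. Insert the present edges among $e_1,\dots,e_n$ one after another. The magnetization of $j_i$ before the $i$-th step is independent of $\eps_{e_i}$ and has mean at most $a$. So \eqref{eq:add} gives $(N-1)\E(m_1-m_1')\le2\gamma npa/h\le Ca/h$.

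Adding the four errors proves the lemma.
\end{proof}

\begin{proposition}\label{prop:magn}
For all $h>0$,
$$
|a(h)-m^+(d,\gamma,h)|\le C\eta(h),\qquad\eta(h)\coloneqq\frac1{N\hat h\,m^+(d,\gamma,h)}+\frac\gamma{N\hat h^2}.
$$
\end{proposition}

\begin{proof}
We may assume $Nh^2\ge4\beta\gamma$, since otherwise $\eta\ge c$. Lemma~\ref{lem:cavity} and Proposition~\ref{prop:stab} give a constant $C_1$ with
$$
|a-m^+|\,m^+\le C_1\Big(\frac1{N\hat h}+\frac{\gamma a}{N\hat h^2}\Big)\le C_1\eta\,(m^++|a-m^+|).
$$
If $m^+\ge2C_1\eta$, this yields $|a-m^+|\le2C_1\eta$. If $2C_1\eta\ge1$, there is nothing to prove. In the remaining case continuity provides $h'>h$ with $m^+(h')=2C_1\eta(h)\ge2C_1\eta(h')$. The first case applies at $h'$, so $a(h)\le a(h')\le4C_1\eta(h)$. Since also $m^+(h)\le2C_1\eta(h)$, the claim follows.
\end{proof}

\subsection{Local approximation}
For $e=(k,l)\in E$ delete $e$, fix all spins at distance at least $r$ from $\{k,l\}$ to $+1$, and let $c_e^{(r)}$ be the resulting mean of $\sigma_e$. Then $c_e\le c_e^{(r)}$.

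\begin{proposition}\label{prop:local}
Suppose that $(2Np,\gamma_N,h_N)\to(d,\gamma,h)\in(0,\infty)^2\times[0,\infty)$. Then
\begin{equation}\label{eq:local}
\lim_{r\to\infty}\limsup_{N\to\infty}\E\big(c_e^{(r)}-c_e\big)=0 .
\end{equation}
Moreover, $\E c_e\to(m^+)^2$, and $\la\bar\sigma^2\ra\to(m^+)^2$ in probability, where $m^+=m^+(d,\gamma,h)$.
\end{proposition}

\begin{proof}
The $r$-neighbourhoods of finitely many given vertices converge in law to those of the roots of independent Poisson trees. Hence, as first $N\to\infty$ and then $r\to\infty$, $c_e^{(r)}$ converges in law to $\tanh X_1\tanh X_2$, where now $X_1,X_2$ are independent with law $\mu^+$. Put
$$
U_N(p,h)\coloneqq\E\log(1+\theta c_e),\qquad U(d,h)\coloneqq\E\log(1+\theta\tanh X_1\tanh X_2),
$$
where the coupling is held fixed when $p$ or $d$ is varied. Since $c_e\le c_e^{(r)}$, statement \eqref{eq:local} follows from either of the bounds
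$$
\liminf\E c_e\ge(m^+)^2,\qquad\liminf U_N(p,h_N)\ge U(d,h).
$$
Conversely, it implies $\E c_e\to(m^+)^2$ and $U_N(p,h_N)\to U(d,h)$.

Let $h>0$. Then $\E c_e\ge\E\la\sigma_e\ra-p=\E\la\bar\sigma^2\ra-o(1)\ge a^2-o(1)$, and $a\to m^+$ by Proposition~\ref{prop:magn} and Theorem~\ref{thm:tree}. This proves \eqref{eq:local} for $h>0$.

Let $h=0$ and $\rho\in(0,1)$. Raising the field from $0$ to $\rho^2$ increases $\E\log Z_N$ by an amount in $[0,N\rho^2]$. By Russo's formula $\partial_p\E F=\sum_e\E D_eF$ and \eqref{eq:De}, the derivative of this amount in $p$ is $N(N-1)(U_N(p,\rho^2)-U_N(p,0))$. Integrate over $[(1-\rho)p,p]$. Since $U_N$ is nondecreasing in both arguments,
$$
U_N(p,h_N)\ge U_N(p,0)\ge U_N\big((1-\rho)p,\rho^2\big)-\frac{\rho}{(N-1)p}.
$$
By the case of positive field, $\liminf U_N(p,h_N)\ge U((1-\rho)d,\rho^2)-2\rho/d$. As $\rho\to0$, this tends to $U(d,0)$ by Theorem~\ref{thm:tree}. So \eqref{eq:local} holds for $h=0$ as well.

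For disjoint pairs $e,e'$ the variables $c_e^{(r)}$, $c_{e'}^{(r)}$ are asymptotically independent, so the variance of $N^{-2}\sum_{e\in E}c_e^{(r)}$ tends to $0$. Together with \eqref{eq:local} and $\E|\la\sigma_e\ra-c_e|\le p$ this gives the last assertion.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:sparse}}
Put $F\coloneqq\log Z_N$. If $d_\infty=0$, then $\gamma\to\infty$, and $|D_eF-\gamma|\le\log2$ by \eqref{eq:De}. So \eqref{eq:poinc} gives $\V(F-\gamma(L+M))\le N^2p=o(\gamma^2N^2p)$. Since $L+M$ is asymptotically normal and $\gamma^2N^2p=\beta^2/(4p)$, we are done in this case.

Let $d_\infty>0$. The variables
$$
T_N(s)\coloneqq\frac{p(1-p)}N\sum_eD_eF(\eps)\,D_eF(\eps^s),\qquad s\in[0,1],
$$
are uniformly bounded, and the loops contribute $\cO(p)$. In the other terms use \eqref{eq:De} and replace $c_e$ by $c_e^{(r)}$. By \eqref{eq:local} the $L^1$-error vanishes as first $N\to\infty$ and then $r\to\infty$.

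After this replacement, the summand for $e$ depends only on the $r$-neighbourhoods of its endpoints in the union of the graphs $\eps$ and $\eps^s$. Give an edge of the union type $0$, $1$ or $2$ according to whether it lies in both graphs, only in the first, or only in the second. The neighbourhoods of four distinct vertices converge to independent copies of the typed tree from the introduction. Hence the mean of the modified sum converges and its variance tends to $0$. Letting $r\to\infty$ we conclude that
$$
T_N(s)\to\frac{d_\infty}2\,\E\big[\ell(X_1,X_2)\ell(X_1^s,X_2^s)\big]\qquad\text{in }L^1 ,
$$
with the limiting parameters on the right. By \eqref{eq:covid}, $\V F/N\to\Sigma^2\coloneqq\Sigma^2(d_\infty,\beta/d_\infty,h)$.

Let $W\coloneqq(F-\E F)/\sqrt N$ and $\Psi_N(x)\coloneqq\E\eee^{{\rm i}xW}$. As $|D_eF|\le\gamma$, we have $D_e\eee^{{\rm i}xW}={\rm i}xN^{-1/2}\eee^{{\rm i}xW}D_eF+\cO(x^2/N)$. So \eqref{eq:covid} yields, locally uniformly in $x$,
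$$
\Psi_N'(x)={\rm i}\,\E[W\eee^{{\rm i}xW}]=-x\int_0^1\E[T_N(s)\eee^{{\rm i}xW}]\dd s+\cO(N^{-1/2})=-x\Sigma^2\Psi_N(x)+o(1).
$$
Therefore $\Psi_N(x)\to\eee^{-\Sigma^2x^2/2}$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:all} and Theorem \ref{thm:mean}}\label{sec:final}

We first treat almost complete graphs. For $\lambda>0$ let $\zeta_\lambda\coloneqq(\lambda-\Pi_\lambda)/\sqrt\lambda$, where $\Pi_\lambda$ is Poisson with mean $\lambda$, and let $\zeta_0\coloneqq0$. Let $\xi$ be an independent standard normal variable.

\begin{proposition}\label{prop:corner}
Let $\beta\le1$, $h=0$, $N^2(1-p)\to\infty$ and $N(1-p)\to\lambda\in[0,\infty)$. Then
\begin{equation}\label{eq:corner}
\sqrt{\frac N{1-p}}\,(\log Z_N-\E\log Z_N)\to\frac\beta2\big(\zeta_\lambda+\varkappa1_{\beta=1}\,\xi\big)
\end{equation}
in distribution. In the degenerate case $\lambda=0$, $\beta<1$,
$$
\frac N{\sqrt{1-p}}\big(\log Z_N-\E\log Z_N-\gamma N(1-p)\big)\to\frac{\beta^2(3+\beta)}{8(1-\beta)}\,\xi .
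$$
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:lin}, Lemma~\ref{lem:R} and \eqref{eq:q}, because $N-L$ is asymptotically Poisson with mean $\lambda$ and $M$ is asymptotically normal.

Let $\lambda=0$ and $\beta<1$. Denote by $u_{kl}$ the two-point function when all edges are present, which is that of the Curie--Weiss model at $\beta/p$. By \eqref{eq:q} and monotonicity, $Nu_{12}\to\beta/(1-\beta)$ and $\sum_ku_{1k}\le C$. Lebowitz' inequality \cite{Lebowitz} states that in zero field $\la\sigma_1\sigma_2;\sigma_k\sigma_l\ra\le\la\sigma_1\sigma_k\ra\la\sigma_2\sigma_l\ra+\la\sigma_1\sigma_l\ra\la\sigma_2\sigma_k\ra$. Switching on the missing couplings continuously, we obtain
$$
0\le u_{12}-\la\sigma_1\sigma_2\ra\le\gamma\sum_{k\ne l}(1-\eps_{k,l})(u_{1k}u_{2l}+u_{1l}u_{2k}).
$$
The right-hand side has mean $\cO((1-p)/N)$. So $N\la\sigma_e\ra\to\beta/(1-\beta)$ in probability for $e\in E$. With probability tending to one $\eps_e=1$, and then $D_e\log Z_N=-\log\cosh\gamma-\log(1-\theta\la\sigma_e\ra)$. Hence
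$$
N^2D_e\log Z_N\to\omega\coloneqq\frac{\beta^2}{2(1-\beta)}-\frac{\beta^2}8=\frac{\beta^2(3+\beta)}{8(1-\beta)}
$$
in probability. The left-hand side is bounded, by \eqref{eq:De} and $c_e\le u_{12}$. Thus \eqref{eq:poinc} gives $\V(\log Z_N-\gamma L-\omega M/N^2)=o((1-p)/N^2)$. Since $L=N$ with probability tending to one, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For sufficiency we may pass to a subsequence along which $Np$ converges in $[0,\infty]$, and apply Theorem~\ref{thm:dense} or Theorem~\ref{thm:sparse}.

If $N^2p$ or $N^2(1-p)$ is bounded along a subsequence, then $\log Z_N$ has an atom of mass bounded away from $0$, and the CLT fails. If the conditions are violated in any other way, then $m_*=0$ and Proposition~\ref{prop:corner} applies along a subsequence. For $\lambda>0$ the limit in \eqref{eq:corner} has nonzero third cumulant. For $\lambda=0$ it has variance $\frac{\beta^2}4\varkappa^21_{\beta=1}$, whereas the variance of the left-hand side tends to $\frac{\beta^2}4(1+\varkappa^21_{\beta=1})$ by \eqref{eq:s}. In neither case does the standardized variable converge to $\cN(0,1)$.
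\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
(a) We have $\E\tilde Z_N=Z_N^{\rm CW}(b,h)\,\eee^{-b/2}\cosh(\frac b{2N})^{-N(N-1)}$. So \eqref{eq:tilde} and \eqref{eq:gap} give
$$
|\E\log Z_N-B_N|\le C\,\frac{1-p}p\Big(\sqrt\gamma\,\Big(q_N^2+\frac1N\Big)+\gamma^2q_N\Big)\le Cs_N\,\frac{q_N+N^{-1/2}}{p\sqrt N}.
$$
By \eqref{eq:q} the last fraction tends to $0$ under either assumption.

(b) Write $m^+(x)=m^+(d,\gamma,x)$. For a fixed graph, $\log Z_N-Nh\to\gamma(L+M)$ as $h\to\infty$, and $\partial_h\log Z_N=\sum_jm_j$. Therefore
\begin{equation}\label{eq:integral}
\E\log Z_N-N\varphi(d,\gamma,h)=N\int_h^\infty\big(m^+(x)-a(x)\big)\dd x .
\end{equation}
We may assume that $d\to d_\infty\in[0,\infty]$.

Let $d_\infty=0$. Breadth-first exploration couples the component of vertex $1$, without its loops, with the subcritical Poisson tree $T$ so that they differ with probability at most $Cp\,\E|T|^2\le Cp$. All magnetizations in field $x$ lie in $[\tanh x,1]$. Hence $|m^+(x)-a(x)|\le Cp(1-\tanh x)$, and \eqref{eq:integral} tends to $0$.

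Let $d_\infty>0$. Put $m_\infty(x)\coloneqq m^+(d_\infty,\beta/d_\infty,x)$ if $d_\infty<\infty$, and $m_\infty(x)\coloneqq m_*(\beta,x)$ otherwise. We claim that for $x_N\to x\in[0,\infty)$,
\begin{equation}\label{eq:claim}
m^+(x_N)\to m_\infty(x),\qquad\text{and}\qquad a(x_N)\to m_\infty(x)\quad\text{if }Nx_N\to\infty .
\end{equation}
For $d_\infty<\infty$ the first statement is Theorem~\ref{thm:tree}. For $d_\infty=\infty$, let $N\to\infty$ in \eqref{eq:conc} with $d$ large and fixed, and use Proposition~\ref{prop:local}. This gives $|(m^+)^2-m_*^2|\le C\gamma^{1/4}$, locally uniformly in the field, which suffices. For the second statement, note that $\la\bar\sigma^2\ra\to m_\infty(x)^2$ in probability, by Proposition~\ref{prop:local} or by \eqref{eq:conc} and \eqref{eq:cav}. By \eqref{eq:GHS}, $0\le\la\bar\sigma^2\ra-\la\bar\sigma\ra^2\le1/(Nx_N)$. Since $\la\bar\sigma\ra\ge0$, this proves \eqref{eq:claim}.

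Put $x_0\coloneqq1/(N\sqrt p)$. Then $x_0\to0$, $Nx_0=p^{-1/2}\to\infty$ and $\gamma/N=\beta x_0^2/2$. For $x>h$, Proposition~\ref{prop:magn} gives
\begin{equation}\label{eq:tail}
|m^+(x)-a(x)|\le C\Big(\frac1{N\tanh x}+\frac{x_0^2}{\tanh^2x}\Big).
\end{equation}
Indeed, if $d_\infty<\infty$ we use $m^+(x)\ge\tanh x$ and $1/N\le Cx_0^2$. If $d_\infty=\infty$ we use $m^+(x)\ge m^+(h)\to m_*>0$.

Fix $K\ge1$ and split the integral in \eqref{eq:integral} at $Kx_0$ and $\log N$. On $x\le Kx_0$ substitute $x=kx_0$. By \eqref{eq:claim} and bounded convergence, this range contributes $o(Nx_0)=o(p^{-1/2})$. By \eqref{eq:tail}, the range $Kx_0\le x\le\log N$ contributes at most $C\log N+Cp^{-1/2}/K$. For $x\ge\log N$ the integrand is at most $1-\tanh x$ in absolute value, which contributes $\cO(1/N)$. Since $\log N=o(p^{-1/2})$ and $K$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
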